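# Critical thresholds without symmetry and generic breakdown for the Euler–Monge–Ampère system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tadmor and Tan found the sharp threshold for global regularity of radial solutions of the pressureless Euler–Monge–Ampère system. We prove a sharp explicit threshold for a class of data with no symmetry, parametrized by two functions of $n$ variables. Blow-up for a dense set of supercritical data in this class persists under all small perturbations. We also compute explicitly the threshold set for planar flows with swirl, which Tadmor and Tan left open. Finally, we show that unrestricted data have no open subcritical region. Data with finite lifespan are $C^k$-dense in every dimension $n\ge2$, and in even dimensions the globally regular data are nowhere dense in $H^s$.

## 1. Introduction

We study, on $\mathbb R^n$ with $n\ge2$ and $\kappa>0$, the system
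$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=-\kappa\nabla\phi,\qquad \det(I-D^2\phi)=\rho. \tag{1}
$$

### Previous results

The system originates in work of Brenier–Loeper [3] and Loeper [9], who developed a local theory on the torus. Liu and Luo [8] recently proved local well-posedness with a free boundary.

Tadmor and Tan [12] proved that radial swirl-free data give a global solution exactly when
$$
u_0'(r)^2<\kappa\,(1-2\phi_0''(r))\quad\text{for all }r. \tag{2}
$$
For planar radial flows with swirl they defined a threshold set $\Sigma\subset\mathbb R^6$ implicitly. They left open both an explicit description of $\Sigma$ and the case of non-symmetric data. Luan [10] extended the radial swirl-free threshold to the damped system. To my knowledge, all previous threshold results for (1) with $n\geq 2$ assume radial symmetry.

### Setting

Rescaling time, we take $\kappa=1$, except in the statement and discussion of Theorem A.

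A *datum* is a $C^1$ pair $d=(u_0,\nabla\phi_0)$ such that $Du_0$ and $D^2\phi_0$ are bounded and
$$M:=I-D^2\phi_0$$
is uniformly positive definite. A *classical solution* has $u,\nabla\phi\in C^1_{x,t}$ and satisfies the same bounds on compact time intervals. The continuity equation is understood in distributions.

Let $\psi_t=|x|^2/2-\phi(\cdot,t)$, and let $\Phi_t$ be its Legendre transform. Define $X_t$ by $X_0=\nabla\Phi_0$ and $\dot X=u(X,t)$, and put $Z_t=\nabla\psi_t\circ X_t$. Then $Z_0=\mathrm{id}$. The continuity equation says that $\rho(X_t,t)\det DX_t=1$. Hence, as in [3], system (1) is equivalent to
$$
\ddot X+X=Z,\qquad X_t=\nabla\Phi_t\circ Z_t,\qquad \det DZ_t=1. \tag{3}
$$
The initial values satisfy $X_0-\mathrm{id}=\nabla\phi_0\circ X_0$ and $\dot X_0=u_0\circ X_0$.

Uniqueness requires a condition at infinity. We call a classical solution *admissible* if $\|Z_t-\mathrm{id}\|_{L^2}$ is bounded on compact time intervals. This includes all finite-energy solutions, meaning $u,\nabla\phi\in L^\infty_{t,\rm loc}L^2_x$. It also includes all radial swirl-free solutions, for which $Z_t=\mathrm{id}$. Admissible solutions are unique (Section 2), and $T(d)$ denotes their lifespan.

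### New results

Call a datum **polar** if the matrix $M\,Du_0$ is symmetric at every point. Equivalently, $u_0(x)=(\nabla U)(x-\nabla\phi_0(x))$ for some function $U$. Polar data need not be symmetric or irrotational, and $Du_0$ need not commute with $D^2\phi_0$.

**Theorem A (sharp threshold without symmetry).** *Let $d$ be polar, with $Du_0,D^2\phi_0\to0$ at infinity. For $x,\xi\in\mathbb R^n$ with $\xi\cdot M(x)\xi=1$, put*
$$
p=\xi\cdot M\,Du_0\,\xi,\qquad \mu=\xi\cdot M\,D^2\phi_0\,\xi .
$$
*Then $T(d)=\infty$ if and only if*
$$
p^2<\kappa(1-2\mu)\quad\text{for all such }(x,\xi). \tag{4}
$$
*In that case the solution has period $2\pi/\sqrt\kappa$, and $(u,\nabla\phi)$ is $C^k$ whenever $d$ is. Otherwise $T(d)<2\pi/\sqrt\kappa$ is the first positive time at which*
$$
1-\mu+\mu\cos(\sqrt\kappa t)+\frac{p}{\sqrt\kappa}\sin(\sqrt\kappa t)=0
$$
*for some $(x,\xi)$. As $t\uparrow T(d)$, we have $\rho\to\infty$ and $\operatorname{div}u\to-\infty$ along a particle path.*

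We call polar data *subcritical* if (4) holds and *supercritical* otherwise. Here are three special cases.

* Every datum with $u_0=0$ is polar. The threshold is $D^2\phi_0<\frac12I$.
* Every datum with $\phi_0=0$ and $u_0=\nabla U$ is polar. The threshold is $|D^2U|_{\rm op}<\sqrt\kappa$.
* Radial swirl-free data are polar. The pair $(p,\mu)$ is a convex combination of $(u_0',\phi_0'')(r)$ and its average $(u_0/r,\phi_0'/r)$ over $[0,r]$. Since the region (4) is convex, we recover (2) for non-vacuum data. The endpoint $r=0$, omitted in [12], must be included.

We next drop the polar condition. Fix an integer $s>n/2+2$. Let $\mathcal D$ be the set of all data in $H^\infty$, with the $H^s$ topology. Write
$$\|d\|_*=\|\sqrt{\rho_0}\,d\|_{L^2}+\|d\|_{L^\infty}.$$
A classical solution *ends in a fold* at time $T$ if $X$ extends smoothly to $[0,T]\times\mathbb R^n$ and, at some point $a_*$,
$$
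\det DX_T(a_*)=0,\qquad \partial_t\det DX_t(a_*)|_{t=T}<0 .
$$

**Theorem B (arbitrary perturbations).**

1. *The lifespan is positive on $\mathcal D$ and lower semicontinuous at every polar datum in $\mathcal D$.*
2. *Suppose the admissible solution with datum $\bar d\in\mathcal D$ ends in a fold. For all $K,\delta>0$ there are $R,\varepsilon>0$ such that every datum $d$ with $\|d\|_*\le K$ and $|d-\bar d|\le\varepsilon$ on $B_R$ satisfies $T(d)\le T(\bar d)+\delta$.*
3. *Data whose solutions end in a fold are dense among the supercritical polar data in $\mathcal D$.*

*Thus $T:\mathcal D\to(0,\infty]$ is continuous at every subcritical polar datum and at a dense set of supercritical ones.*

Now let $n=2$, and consider radial flows with velocity $u(r)x/r+\Theta(r)x^\perp/r$. Along particle paths, the quantities $p=u_r$, $q=u/r$, $\mu=\phi_{rr}$, $\nu=\phi_r/r$, $\omega=\Theta/r$ and $\Theta_r$ satisfy [12, §6]
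$$
\begin{aligned}
\dot q&=-q^2-\nu+\omega^2,&\dot\nu&=q(1-\nu),&\dot\omega&=-2q\omega,\\
\dot p&=-p^2-\mu+2\omega\Theta_r-\omega^2,&\dot\mu&=p(1-\mu),&\dot\Theta_r&=-(p+q)\Theta_r-(p-q)\omega .
\end{aligned}\tag{5}
$$
The set $\Sigma$ consists of the initial values for which (5) has a bounded global solution. For initial values in the non-vacuum region $\mu,\nu<1$, define
$$
v_0=\frac1{1-\nu},\quad y_0=\frac1{1-\mu},\quad \ell=\omega v_0^2,\quad \zeta=(\omega+\Theta_r)v_0y_0,
$$
$$
V(v)=\frac{(v-1)^2}2+\frac{\ell^2}{2v^2},\qquad W(v)=\sqrt{q^2v_0^2+2V(v_0)-2V(v)},
$$
$$
N(v)=pq\,v_0y_0+V'(v_0)y_0+v-v_0-\ell\zeta\,(v^{-2}-v_0^{-2}).
$$

**Theorem C (explicit threshold with swirl).** *A point with $\mu,\nu<1$ belongs to $\Sigma$ if and only if the applicable condition below holds.*

(a) *If $\omega=0$: $\ p^2<1-2\mu$ and $q^2<1-2\nu$.*

(b) *If $\omega\ne0$, $q=0$ and $\nu=\omega^2$: $\ p^2<1-2\mu+\omega^2+4\omega\Theta_r$.*

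(c) *In all other cases:*
$$
\mathcal I:=\mathrm{f.p.}\!\int_{v_-}^{v_+}\frac{N}{W^3}\,dv=0,\qquad N(v_-)<0<N(v_+),\qquad H(v_c)>|c| .
$$
*Here $v_-<v_+$ are the positive zeros of $W$, $H(v)=\mathrm{f.p.}\int_{v_-}^vN/W^3$, and $v_c$ is the zero of $N$ in $(v_-,v_+)$, which is then unique. The constant $c$ equals $y_0/W(v_0)-H(v_0)$ if $q\neq0$, and $py_0/V'(v_0)$ if $q=0$.*

*Moreover, $\Sigma\cap\{\mu,\nu<1\}$ has Lebesgue measure zero.*

These are Hadamard finite parts of elliptic integrals. Precisely, $H$ is the primitive of $N/W^3$ whose expansion in powers of $\sqrt{v-v_-}$ has no constant term. The number $\mathcal I$ is the constant term of its expansion in powers of $\sqrt{v_+-v}$.

**Theorem D (generic breakdown).** *Let $n\ge2$, $d\in\mathcal D$ and $k\in\mathbb N$. There are divergence-free fields $w\in C_c^\infty$, arbitrarily small in $C^k$, such that $T(u_0+w,\nabla\phi_0)<\infty$. If $n$ is even, then $\{d\in\mathcal D:T(d)=\infty\}$ is nowhere dense in $\mathcal D$.*

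So a closed constraint such as polarity cannot be removed from Theorem A. No nonempty $C^k$-open condition on the data guarantees global regularity, even near equilibrium. For odd $n$ we do not prove the stronger $H^s$ statement.

## 2. Basic estimates

A *configuration* is a map $X=\nabla\Phi\circ Z$, where $Z$ is a volume-preserving $C^1$ diffeomorphism and $\Phi\in C^2$ has a bounded, uniformly positive Hessian. Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$.

Let $X,\bar X$ be configurations with $\lambda I\le D^2\bar\Phi\le LI$, and put $h=\bar\Phi-\Phi$. Convexity gives
$$
\bar\Phi(Z)-\bar\Phi(\bar Z)\ge\bar X\cdot(Z-\bar Z)+\tfrac\lambda2|Z-\bar Z|^2,\qquad \Phi(\bar Z)-\Phi(Z)\ge X\cdot(\bar Z-Z).
$$
Adding these inequalities yields
$$
\tfrac\lambda2|Z-\bar Z|^2\le (X-\bar X)\cdot(Z-\bar Z)+h\circ Z-h\circ\bar Z. \tag{6}
$$
We also have
$$
|\nabla h\circ Z|\le L|Z-\bar Z|+|X-\bar X|. \tag{7}
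$$

The first lemma is an infinite-mass version of an estimate of Ambrosio, reported in [6].

**Lemma 1.** *If $X-\bar X$ and $Z-\bar Z$ are in $L^2$, then $\|Z-\bar Z\|_2\le\frac2\lambda\|X-\bar X\|_2$.*

*Proof.* By (7), $\nabla h\in L^2$. Since $\nabla h$ is Lipschitz, it is also bounded. Let $h_R=\chi(\cdot/R)(h-c_R)$, where $c_R$ is the mean of $h$ on $B_{2R}$. The Hessians $D^2h_R$ are uniformly bounded for $R\geq1$. By Poincaré's inequality, $\nabla h_R$ is bounded in $L^2$, so $\nabla h_R\rightharpoonup\nabla h$. Volume preservation and Taylor's formula give
$$
0=\int(h_R\circ Z-h_R\circ\bar Z)=\int\nabla h_R(\bar Z)\cdot(Z-\bar Z)+\int r_R,\qquad |r_R|\le C|Z-\bar Z|^2 .
$$
Let $R\to\infty$, using weak convergence in the first term and dominated convergence in the second. We obtain $\int(h\circ Z-h\circ\bar Z)=0$. Now integrate (6). ∎

**Uniqueness.** Two admissible solutions with the same datum satisfy
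$$X_t-\bar X_t=\int_0^t\sin(t-\tau)(Z_\tau-\bar Z_\tau)\,d\tau.$$
This lies in $L^2$, so Lemma 1 and Gronwall's inequality give $X=\bar X$.

The next lemma is a standard consequence of monotonicity; compare [1].

**Lemma 2.** *Let $\Phi$ be $C^1$ and convex, let $D^2\Psi\le LI$, and put $g=\nabla\Phi-\nabla\Psi$. If $r\le|g(b)|/(4L)$, then*
$$r^n|g(b)|^2\le C_n\int_{B(b,r)}|g|^2.$$

*Proof.* We have $(g(b')-g(b))\cdot(b'-b)\ge-L|b'-b|^2$. Hence $|g(b')|\ge|g(b)|/4$ whenever $b'\in B(b,r)$ and $b'-b$ makes an angle at most $\pi/3$ with $g(b)$. ∎

**A priori bounds.** Consider an admissible solution on $[0,T]$ with $\|d\|_*<\infty$. Apply Lemma 1 with $\bar X=\bar Z=\mathrm{id}$. Duhamel's formula and Gronwall's inequality give
$$
\|X_t-\mathrm{id}\|_2+\|Z_t-\mathrm{id}\|_2+\|\nabla\Phi_t-\mathrm{id}\|_2\le C_T\|\sqrt{\rho_0}\,d\|_2 . \tag{8}
$$
Lemma 2 with $\Psi=|b|^2/2$ then bounds $\|\nabla\phi\|_\infty=\|\nabla\Phi_t-\mathrm{id}\|_\infty$. Since $\ddot X=Z-X=-\nabla\phi(X)$, it follows that
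$$
\|\nabla\phi\|_\infty+\|X_t-\mathrm{id}\|_\infty+\|Z_t-\mathrm{id}\|_\infty\le C(T,\|d\|_*). \tag{9}
$$
The constants do not depend on any bound for $Du$ or $D^2\phi$.

## 3. Proof of Theorem A

Define
$$
X_t(a)=a+(X_0(a)-a)\cos t+u_0(X_0(a))\sin t. \tag{10}
$$
For radial data this formula appears in [12, §5]. Its use without symmetry parallels Brenier's observation [2] that Zeldovich flows solve Monge–Ampère gravitation exactly.

With the matrices evaluated at $x=X_0(a)$,
$$
DX_t=(1-\cos t)I+M^{-1}\cos t+Du_0M^{-1}\sin t .
$$
Since $Du_0M^{-1}=M^{-1}(M\,Du_0)M^{-1}$, polarity makes $DX_t$ symmetric. If $\xi\cdot M\xi=1$, then $|M\xi|^2=1-\mu$, and therefore
$$
M\xi\cdot DX_t\,M\xi=1-\mu+\mu\cos t+p\sin t. \tag{11}
$$
As $\mu<1$, this is positive for all $t$ exactly when $\mu^2+p^2<(1-\mu)^2$. That inequality is (4).

We have $DX_t\to I$ at infinity, uniformly in $t$. So if (4) fails, there is a first time $T_*\in(0,2\pi)$ at which $DX_t$ is singular at some point $a_*$. If (4) holds, set $T_*=\infty$.

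On compact subintervals of $[0,T_*)$, the matrix $DX_t$ is symmetric, bounded and uniformly positive. Thus $X_t=\nabla\Phi_t$ with $\Phi_t$ uniformly convex, and (3) holds with $Z=\mathrm{id}$. The unique admissible solution is therefore
$$
u=\dot X_t\circ X_t^{-1},\qquad\nabla\phi=\mathrm{id}-X_t^{-1}.
$$
This gives the assertions about periodicity and regularity.

If $T_*<\infty$, the analytic function $j(t)=\det DX_t(a_*)$ is positive before $T_*$ and has a zero of finite order at $T_*$. Along this path, $\rho=1/j\to\infty$ and $\operatorname{div}u=j'/j\to-\infty$. By uniqueness, $T(d)=T_*$. ∎

**Remark.** With linear damping the same proof applies, with $\cos t$ and $\sin t$ replaced by the fundamental solutions of the damped oscillator. By (11), a polar solution is then global exactly when every pair $(p,\mu)$ is subcritical for the one-dimensional damped problem. This extends the threshold of [10] to polar data.

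## 4. Stability of folds

The first lemma localizes Lemma 1. The solutions compared may differ by a large amount of energy, provided that this energy is far away.

**Lemma 3.** *Let $\bar X_t=\nabla\bar\Phi_t\circ\bar Z_t$, $0\le t\le T'$, be configurations, $C^2$ in $t$, with $\lambda I\le D^2\bar\Phi_t\le\lambda^{-1}I$. Assume that $\bar X-\mathrm{id}$ and $\bar Z-\mathrm{id}$ are bounded in $L^2\cap L^\infty$, and put $\mathcal R=\ddot{\bar X}+\bar X-\bar Z$.*

*Let $X^k$ be admissible solutions on $[0,T']$ with $\sup_k\|d^k\|_*<\infty$. Assume that $(X_0^k,\dot X_0^k)\to(\bar X_0,\dot{\bar X}_0)$ locally uniformly. Then, for every ball $B$,*
$$
\limsup_{k\to\infty}\ \sup_{t\le T'}\|\nabla\Phi^k_t-\nabla\bar\Phi_t\|_{L^2(B)}\le C(\lambda,T')\sup_{t\le T'}\|\mathcal R_t\|_2 .
$$

*Proof.* We drop the index $k$. By (8) and (9), the norms $\|\nabla h\|_2$ and $\|Z^{-1}-\bar Z^{-1}\|_2$ are bounded uniformly in $k$ and $t$. So are the sup norms of $Z-\mathrm{id}$ and $\bar Z-\mathrm{id}$. For large $m$, set
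$$
\chi_j=\chi(2^{-j}\cdot),\qquad \eta=\frac1m\sum_{j=m+1}^{2m}\chi_j .
$$
The function $\chi_j\circ Z^{-1}-\chi_j\circ\bar Z^{-1}$ has integral zero. It is supported in $A_j=\{2^{j-1}<|b|<2^{j+2}\}$ and bounded by $C2^{-j}|Z^{-1}-\bar Z^{-1}|$. Poincaré's inequality on the connected annulus $A_j$ gives
$$
\Big|\int\chi_j\,(h\circ Z-h\circ\bar Z)\Big|\le C\|Z^{-1}-\bar Z^{-1}\|_{L^2(A_j)}\|\nabla h\|_{L^2(A_j)} .
$$
The annuli have bounded overlap, so Cauchy–Schwarz yields $\int\eta\,(h\circ Z-h\circ\bar Z)=O(1/m)$.

Write $\|\cdot\|_\eta$ for the norm of $L^2(\eta\,da)$. Multiplying (6) by $\eta$ and integrating, we get
$$
\|Z-\bar Z\|_\eta\le\tfrac2\lambda\|X-\bar X\|_\eta+O(m^{-1/2}),
$$
uniformly in $k$ and $t$. The difference $X-\bar X$ solves $(\partial_t^2+1)(X-\bar X)=Z-\bar Z-\mathcal R$. Duhamel's formula, Gronwall's inequality and (7) give
$$
\limsup_k\sup_t\|\nabla h\circ Z\|_\eta\le C(\lambda,T')\sup_t\|\mathcal R_t\|_2+O(m^{-1/2}).
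$$
For large $m$ we have $\eta=1$ on $Z^{-1}(B)$. Let $m\to\infty$. ∎

The constant in Lemma 3 degenerates at the blow-up time. We pass that time by a degree argument. In time $\tau$ a fold produces an overlap of size $\tau^{3/2}$, and the force is too weak to undo it.

**Lemma 4.** *Let a classical solution $\bar X$ end in a fold at time $T$, and let $\delta>0$. No sequence of classical solutions $X^k$ on $[0,T+\delta]$ satisfies all of the following:*

(a) *$(X^k_0,\dot X^k_0)\to(\bar X_0,\dot{\bar X}_0)$ locally uniformly;*

(b) *$\nabla\Phi^k_t\to\nabla\bar\Phi_t$ in $L^2_{\rm loc}$ for each $t<T$;*

(c) *$|\nabla\phi^k(x,t)|\le|x|+G_k(t)$, with $G_k$ bounded in $L^3(0,T+\delta)$.*

*Proof.* Suppose such a sequence exists.

*Step 1: convergence of trajectories.* Fix $t<T$. By Lemma 2, the convergence in (b) is locally uniform. The inverse maps $\nabla\psi^k_t$ then converge locally uniformly as well. Indeed, put $\bar b=\nabla\bar\psi_t(x)$. On the sphere $|b-\bar b|=\varepsilon$ we have, for large $k$,
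$$(\nabla\Phi_t^k(b)-x)\cdot(b-\bar b)\ge\lambda\varepsilon^2-o(1)>0,$$
where $\lambda I\le D^2\bar\Phi_t$. So the minimizer $\nabla\psi^k_t(x)$ of $\Phi^k_t(b)-x\cdot b$ lies inside this sphere.

Let $B$ be a ball centered at the fold point $a_*$. By (a) and (c), the trajectories with labels in $B$ stay in a fixed ball $B'$ and satisfy $|\ddot X^k|\le C+G_k$. For $T'<T$, the function $\sup_{B'}|\nabla\phi^k-\nabla\bar\phi|$ tends to zero for each $t\le T'$ and is bounded in $L^3(0,T')$. It therefore tends to zero in $L^1(0,T')$.

Since $\nabla\bar\phi$ is uniformly Lipschitz for $t\le T'$, Gronwall's inequality gives $(X^k_t,\dot X^k_t)\to(\bar X_t,\dot{\bar X}_t)$ uniformly on $B$ for each $t<T$. By equicontinuity in time, this also holds at $t=T$.

Put $F_\tau=\bar X_T+\tau\dot{\bar X}_T$. Taylor's formula and Hölder's inequality give a constant $A>0$ such that
$$
\limsup_k\ \sup_B|X^k_{T+\tau}-F_\tau|\le A\tau^{5/3},\qquad0<\tau\le\delta. \tag{12}
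$$

*Step 2: the degree.* Let $j(a,\tau)=\det DF_\tau(a)$. At $(a_*,0)$ we have $j=0$ and $\partial_\tau j<0$. We also have $\nabla_aj=0$ there, because $j(\cdot,0)\ge0$. Since $\partial_\tau j\neq0$, the matrix $DF_0(a_*)$ has rank $n-1$.

Rotate the target so that the last $n-1$ components of $F_0$ form a submersion at $a_*$. Let $z'$ be the last $n-1$ components of $F_\tau-F_\tau(a_*)$. Choose a linear function $z_1$ of $a-a_*$ so that $(z_1,z')$ are positively oriented local coordinates, depending smoothly on $\tau$. In these coordinates,
$$
F_\tau-F_\tau(a_*)=(f(z_1,z',\tau),z'),\qquad f(0,0,\tau)=0,
$$
and $\partial_1f$ is a smooth positive multiple of $j$. Hence there are $c,c'>0$ such that, for small $\tau$,
$$
\partial_1f(z_1,0,\tau)\le-2c\tau+C(z_1^2+\tau^2)\le-c\tau\qquad\text{when }|z_1|\le c'\sqrt\tau .
$$

Let $\Omega=\{|z_1|<c'\sqrt\tau,\ |z'|<2A\tau^{5/3}\}$. For small $\tau$, on the faces $z_1=\pm c'\sqrt\tau$ we have
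$$
\mp f\ge cc'\tau^{3/2}-O(\tau^{5/3})\ge2A\tau^{5/3}.
$$
Thus $|(f,z')|\ge2A\tau^{5/3}$ on all of $\partial\Omega$. The linear homotopy from $(f,z')$ to $(-z_1,z')$ has no zero on $\partial\Omega$, so
$$\deg(F_\tau,\Omega,F_\tau(a_*))=-1.$$
Fix such a $\tau$. By (12), $X^k_{T+\tau}$ has the same degree for large $k$. This contradicts $\det DX^k_{T+\tau}>0$. ∎

**Proof of Theorem B(2).** Otherwise there are data $d^k\to\bar d$ locally uniformly, with $\|d^k\|_*\le K$, whose solutions exist on $[0,T(\bar d)+\delta]$. We have $|X_0^k-\mathrm{id}|\le K$ and
$$
\nabla\bar\psi_0\circ X_0^k-\mathrm{id}=(\nabla\phi^k_0-\nabla\bar\phi_0)\circ X_0^k .
$$
So $X_0^k$, and hence $\dot X_0^k=u_0^k\circ X_0^k$, converge locally uniformly to $\bar X_0$ and $\dot{\bar X}_0$. This is condition (a) of Lemma 4. Lemma 3 with $\mathcal R=0$ gives (b), and (9) gives (c). This contradicts Lemma 4. ∎

## 5. Completion of Theorem B

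**Lemma 5.** *Let $K$ be compact, and let $G$ and $\partial_tG$ be continuous on $K\times[0,\infty)$. Put $g(t)=\min_KG(\cdot,t)$. For almost every $c\in(\inf g,g(0))$, the following holds at the first time $T$ with $g(T)=c$: every minimizer of $G(\cdot,T)$ satisfies $\partial_tG<0$.*

*Proof.* The function $g$ is locally Lipschitz. It therefore maps the set where $g'$ is zero or undefined to a null set. For $c$ outside that null set, $g'(T)<0$. At a minimizer, $G-g$ attains its minimum in $t$ at $T$, so $\partial_tG=g'(T)$. ∎

We use the following facts from [7]. For $s>n/2+1$, the orientation-preserving diffeomorphisms in $\mathrm{id}+H^s$ form a topological group, and this group acts continuously on $H^s$ by composition. Consequently $d\mapsto(X_0-\mathrm{id},\dot X_0)$ is an $H^s$ homeomorphism onto its image, and it preserves $H^\infty$ in both directions. Polar data correspond to pairs of gradient fields with $DX_0>0$.

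**Proof of Theorem B(3).** Let $X$ be given by (10) for a supercritical datum. Apply Lemma 5 to $G=\xi\cdot(DX_t(a)-I)\xi$ on $(\mathbb R^n\cup\{\infty\})\times S^{n-1}$. Here $\inf g\le-1<g(0)$. After multiplying $X-\mathrm{id}$ by a suitable factor slightly larger than $1$, we may assume that $DX_t>0$ for $t<T$ and
$$
DX_T(a_*)\xi=0,\qquad\xi\cdot D\dot X_T(a_*)\xi<0
$$
for some $a_*$ and some unit vector $\xi$.

It remains to make the kernel one-dimensional. Choose $\beta\in C_c^\infty$ such that $|D^2\beta|_{\rm op}\le1$ and $-1$ is a simple eigenvalue of $D^2\beta(a_*)$ with eigenvector $\xi$. To construct $\beta$, start from $m^{-2}\cos(ma_1)\chi(a)$ with $m$ large. Its Hessian is
$$-\cos(ma_1)\chi(a)\,e_1\otimes e_1+O(1/m).$$
At a point where the operator norm of this Hessian is maximal, the eigenvalue of largest modulus is simple. Multiplication by a constant and a rigid motion now give $\beta$.

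Set
$$
\tilde X_t=(1-\varepsilon)X_t+\varepsilon\big(\mathrm{id}+\cos(t-T)\nabla\beta\big).
$$
This has the form (10) for a nearby polar datum. For $t<T$ we have $D\tilde X_t\ge(1-\varepsilon)DX_t>0$. The matrix $D\tilde X_T(a_*)$ is positive semidefinite with kernel exactly $\mathbb R\xi$, and $\xi\cdot D\dot{\tilde X}_T(a_*)\xi<0$. Hence $\tilde X$ ends in a fold. ∎

**Proof of Theorem B(1).** In the spirit of [5], we write (3) as an ODE in $H^s$. Let $\mathbb P$ be the Leray projection and $\mathbb Q=I-\mathbb P$. For $X\in\mathrm{id}+H^s$ and $Z=\mathrm{id}+w\in\mathrm{id}+H^s$, define
$$
\mathcal F(X,Z)=\mathbb Q\int_0^1\operatorname{adj}(I+\theta Dw)\,w\,d\theta+\mathbb P\big[DX^\top(Z-X)\big].
$$
Piola's identity gives $\operatorname{div}\mathcal F=\det DZ-1$. Direct differentiation gives
$$D\mathcal F-D\mathcal F^\top=DX^\top DZ-DZ^\top DX.$$
Both expressions lie in $H^{s-1}$, and $\mathcal F\in L^2$. So $\mathcal F$ is a continuous polynomial map into $H^s$. It vanishes exactly when $\det DZ=1$ and $A:=DX^\top DZ$ is symmetric.

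Consider a configuration with $X,Z\in\mathrm{id}+H^\infty$. There, the derivative of $\mathcal F$ with respect to $Z$ in the direction $DZ\,g$ is
$$
g\mapsto\mathbb Qg+\mathbb P(Ag),\qquad A=DZ^\top(D^2\Phi\circ Z)DZ .
$$
The matrix $A$ is uniformly positive and has bounded derivatives. By Lax–Milgram on divergence-free fields, this operator is invertible on $L^2$. Difference quotients show that it is invertible on $H^s$.

The implicit function theorem gives a smooth local solution $Z=\Pi(X)$ of $\mathcal F=0$. For nearby $X$, both $X$ and $\Pi(X)$ are diffeomorphisms. The map $\Pi(X)\circ X^{-1}$ has the symmetric, uniformly positive Jacobian $DX^{-\top}A\,DX^{-1}$. So $X$ is a configuration with volume-preserving factor $\Pi(X)$.

By Lemma 1 the local maps $\Pi$ agree on overlaps. Thus $\ddot X=\Pi(X)-X$ is a smooth ODE on an open subset of $\mathrm{id}+H^s$, and its solutions give admissible solutions of (1). This open set contains $X_0$ for every $d\in\mathcal D$. For polar $d\in\mathcal D$ it also contains the path (10) for $t<T(d)$. Local existence and continuous dependence for ODEs prove the claim. ∎

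## 6. Proof of Theorem C

Breakdown through unequal periods of neighboring particles is known for radial Euler–Poisson flows, by Rozanova [11] and Carrillo–Shu [4]. We show that swirl causes the same effect here.

Put $v=1/(1-\nu)$ and $y=1/(1-\mu)$ along a solution of (5). Then $\dot v=qv$ and $\dot y=py$. The quantities $\ell=\omega v^2$ and $\zeta=(\omega+\Theta_r)vy$ are constant, and (5) becomes
$$
\ddot v=-V'(v),\qquad \ddot y+V''(v)y=N'(v)=1+2\ell\zeta v^{-3}. \tag{13}
$$
If $v$ or $y$ reaches zero, then (5) blows up. We will see that otherwise both are periodic, so that the solution of (5) is bounded.

**Case (a).** Both $v$ and $y$ solve $\ddot z+z=1$. They stay positive exactly under the stated inequalities.

**Case (b).** Here $v$ is constant. The function $y$ is a harmonic oscillator with squared frequency $\Omega^2=1+3\omega^2$ and mean $\bar y=(1+2\omega(\omega+\Theta_r)y_0)/\Omega^2$. It stays positive exactly when $\dot y_0^2<\Omega^2y_0(2\bar y-y_0)$. Dividing by $y_0^2$ gives the stated inequality.

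**Case (c).** The potential $V$ is strictly convex and tends to infinity at $0$ and $\infty$. So $v$ oscillates between $v_-$ and $v_+$ with some period $P$, and $|\dot v|=W(v)$. Integrating (13) gives
$$
\dot v\dot y-\ddot v\,y=N(v). \tag{14}
$$

Shift time so that $v(0)=v_-$ and the initial time lies in $[-P/2,P/2]$. Let $y_-$ and $y_+$ solve the linear equation in (13) with the values
$$y_\pm=N(v_\pm)/V'(v_\pm),\qquad \dot y_\pm=0,$$
imposed at $t=0$ for $y_-$ and at $t=P/2$ for $y_+$. Both satisfy (14). The function $y_-$ is even about $0$, and $y_+$ is even about $P/2$.

On $(0,P/2)$, identity (14) shows that $y_\pm/\dot v$, viewed as functions of $v$, are primitives of $N/W^3$. By parity, $y_-/\dot v$ expands in odd powers of $\sqrt{v-v_-}$, and $y_+/\dot v$ expands in odd powers of $\sqrt{v_+-v}$. Therefore
$$
y_-=W(v)H(v)\quad\text{for }0<|t|<P/2,\qquad y_-=y_++\mathcal I\dot v .
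$$
By (14), the Wronskian of $y-y_-$ and $\dot v$ vanishes. So $y=y_-+k\dot v$ for a constant $k$. The two reflection symmetries now give
$$
y(t+P)=y(t)+2\mathcal I\,\dot v(t). \tag{15}
$$
If $\mathcal I\ne0$, iterating (15) shows that $y$ reaches zero.

Suppose $\mathcal I=0$. Then $y$ is periodic, and the initial conditions give $|k|=|c|$. At the turning points, $y=N(v_\pm)/V'(v_\pm)$. On the two half-periods, $y=W(v)(H(v)\pm k)$. Hence $y$ stays positive exactly when
$$N(v_-)<0<N(v_+)\quad\text{and}\quad H>|c|\ \text{ on }(v_-,v_+).$$
The function $N$ is increasing if $\ell\zeta\ge0$ and strictly convex otherwise. Under the sign condition it therefore has a unique zero $v_c$ in $(v_-,v_+)$, and $H$ is minimal there. This proves (c).

**Measure zero.** First take $v_0=1$, $\dot v_0=0$ and $\ell\ne0$. Then $v\ge1$, and $\dot v$ solves $\ddot z+(1+3\ell^2v^{-4})z=0$. Sturm comparison gives
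$$
\frac{2\pi}{\sqrt{1+3\ell^2}}\le P<2\pi. \tag{16}
$$
The period $P(v_0,\dot v_0,\ell)$ is analytic on each of the two connected sets of non-equilibrium states with $\pm\ell>0$. By (16) it is nonconstant on each, so $dP\ne0$ almost everywhere.

By (13), $y-v$ is the derivative of $v(t;v_0,\dot v_0,\ell)$ in the direction
$$\mathbf e=(y_0-v_0,\ \dot y_0-\dot v_0,\ \zeta-2\ell).$$
Differentiating $v(t+P)=v(t)$ and comparing with (15) gives $2\mathcal I=-dP(\mathbf e)$. So for almost every $(v_0,\dot v_0,\ell)$, the condition $\mathcal I=0$ confines $(y_0,\dot y_0,\zeta)$ to a plane. These six numbers are smooth coordinates on $\{\mu,\nu<1\}$, and cases (a) and (b) are null sets. Fubini's theorem finishes the proof. ∎

## 7. Proof of Theorem D

### Small vortices that end in a fold

Let $n$ be even, and let $J$ be an orthogonal matrix with $J^2=-I$. Let $v(t;\ell)\ge1$ solve
$$\ddot v=1-v+\ell^2v^{-3},\qquad v(0)=1,\quad\dot v(0)=0,$$
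and put $\alpha(t;\ell)=\int_0^t\ell v^{-2}$. Fix a nonzero $\omega\in C_c^\infty((1,2))$ and parameters $\theta\in[0,1]$, $\sigma\in[1,2]$. With $\ell=\theta\omega(|a|^\sigma)$, define
$$
Z_t^\theta(a)=e^{\alpha J}a,\qquad\nabla\Phi^\theta_t(a)=v\,a,\qquad X^\theta_t(a)=v\,e^{\alpha J}a .
$$
The map $Z^\theta_t$ rotates each sphere, so it preserves volume. Direct differentiation gives $\ddot X^\theta+X^\theta=Z^\theta$.

We thus have an admissible solution, with datum $(\theta\omega(|x|^\sigma)Jx,\,0)$, for as long as $D^2\Phi^\theta_t>0$. The initial velocity is divergence-free and compactly supported. By the choice of $\omega$, it is as small as we wish in any given $C^k$ or $H^s$ norm, uniformly in $\theta$ and $\sigma$.

The eigenvalues of $D^2\Phi^\theta_t(a)$ are $v$ and $v\,\big(1+\sigma G(|a|^\sigma,\theta,t)\big)$, where
$$
G(r,\theta,t)=r\,\partial_r\log v(t;\theta\omega(r)).
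$$
At $t=0$ we have $G=0$. We claim that $\inf G=-\infty$. Take $\theta=1$. By (16), the period $P(\omega(r))$ is nonconstant on each component of $\{\omega\ne0\}$. At a point where $\partial_rP\ne0$,
$$
(\partial_rv)(t+jP)=(\partial_rv)(t)-j\,(\partial_rP)\,\dot v(t),\qquad j\in\mathbb N,
$$
which proves the claim.

Apply Lemma 5 on $[1,2]\times[0,1]$ at a level $-1/\sigma$. We obtain $\sigma\in[1,2]$, $T<\infty$ and $\theta_*\in(0,1]$ such that all the solutions $X^\theta$ exist on $[0,T)$, and $X^{\theta_*}$ ends in a fold at time $T$.

### Even dimensions

Let $(w,0)$ be the datum of $X^{\theta_*}$, and let $d\in\mathcal D$ be arbitrary. The data
$$d_j=d(\cdot+je_1)+(w,0)$$
are bounded in $\|\cdot\|_*$ and converge locally uniformly to $(w,0)$. By Theorem B(2), for large $j$ every datum in some $H^s$ neighborhood of $d_j$ has lifespan at most $T+1$.

Translate back. Since $w$ is arbitrarily small, every neighborhood of $d$ contains a nonempty open set of data with finite lifespan. This proves both assertions for even $n$.

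### Odd dimensions

Write $a=(a',z)\in\mathbb R^{n-1}\times\mathbb R$, and use the vortices above in dimension $n-1$. Normalize $\Phi^\theta_t(a')=|a'|^2/2$ for large $|a'|$. The column $\bar X=(X^{\theta_*}(a'),z)$ is a classical solution ending in a fold at time $T$. We cut it off slowly in $z$.

Choose $\vartheta\in C_c^\infty(\mathbb R;[0,1])$ equal to $\theta_*$ on $[-1,1]$. For large $\Lambda$, put $\theta=\vartheta(z/\Lambda)$ and define
$$
\tilde Z_t=(Z^\theta_t(a'),z),\qquad\Psi_t=\Phi^\theta_t(a')+\tfrac12z^2,
$$
$$
Y_t=\nabla\Psi_t\circ\tilde Z_t=\Big(X_t^\theta(a'),\ z+\Lambda^{-1}\vartheta'(z/\Lambda)\,\partial_\theta\Phi_t^\theta(a')\Big).
$$
The map $\tilde Z_t$ preserves volume. We have $Y_0=\mathrm{id}$ and
$$\dot Y_0=w_\Lambda:=(\theta\omega(|a'|^\sigma)Ja',0).$$
This field is divergence-free, compactly supported, and small in $C^k$ uniformly for large $\Lambda$.

On $[0,T]$, the residual $\ddot Y+Y-\tilde Z$ is $O(\Lambda^{-1})$ and is supported in a set of volume $O(\Lambda)$. Its $L^2$ norm is therefore $O(\Lambda^{-1/2})$. Moreover,
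$$D^2\Psi_t=\operatorname{diag}(D^2\Phi^\theta_t,1)+O(\Lambda^{-1}).$$
So for each $T'<T$ and all large $\Lambda$, Lemma 3 applies to $Y$ on $[0,T']$, with $\lambda$ independent of $\Lambda$.

Suppose, for contradiction, that the data $d(\cdot+je_1)+(w_\Lambda,0)$ have solutions on $[0,T+1]$ for all $j$ and all large $\Lambda$. By Lemma 3 and a diagonal choice $j=j(\Lambda)$, we obtain solutions $X^\Lambda$ such that, as $\Lambda\to\infty$,
$$
\sup_{B_\Lambda}|d(\cdot+je_1)|\to0,\qquad\|\nabla\Phi_t^\Lambda-\nabla\Psi_t\|_{L^2(B_\Lambda)}\to0\quad\text{for each }t<T. \tag{17}
$$
On $B_\Lambda$, the potential $\Psi_t$ coincides with that of the column.

The energy now grows with $\Lambda$, so (9) no longer gives a uniform force bound. We instead choose a good height along the column. Let
$$e_t(z)=\int_{\mathbb R^{n-1}}|\nabla\Phi^\Lambda_t-\mathrm{id}|^2(b',z)\,db'.$$
By (8), $\|e_t\|_{L^1}\le C\Lambda$ for $t\le T+1$. Let $\mathcal Me_t$ be its Hardy–Littlewood maximal function.

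Fix $x\in\mathbb R^n$ and $z_0\in\mathbb R$. Put $b=\nabla\psi^\Lambda_t(x)$ and $D=|\nabla\phi^\Lambda(x,t)|=|x-b|$. Lemma 2 gives
$$D^{n+2}\le C\int_{B(b,D/4)}|\nabla\Phi^\Lambda_t-\mathrm{id}|^2.$$
If $D>|x_n-z_0|$, this ball lies in the slab $|z-z_0|\le3D$, and so $D^{n+1}\le C\mathcal Me_t(z_0)$. In all cases,
$$
|\nabla\phi^\Lambda(x,t)|\le|x_n-z_0|+C\big(\mathcal Me_t(z_0)\big)^{1/(n+1)}. \tag{18}
$$

Since $\gamma=3/(n+1)<1$, the weak $L^1$ maximal inequality gives
$$
\int_{-\Lambda/2}^{\Lambda/2}(\mathcal Me_t)^\gamma\,dz\le C\Lambda^{1-\gamma}\|e_t\|_{L^1}^\gamma\le C\Lambda .
$$
Integrating in time, we find $z_\Lambda\in[-\Lambda/2,\Lambda/2]$ such that
$$\int_0^{T+1}\big(\mathcal Me_t(z_\Lambda)\big)^\gamma\,dt\le C.$$

Translate $X^\Lambda$ so that the point $(0,z_\Lambda)$ becomes the origin. The column is invariant under this translation. Then (17) gives conditions (a) and (b) of Lemma 4, and (18) gives (c). This is a contradiction. Hence adding some translate of some $w_\Lambda$ to $u_0$ makes the lifespan finite. ∎
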